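\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Small maximal matchings in cubic graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cames van Batenburg proved that a connected graph with $n$ vertices, $m$ edges and maximum degree at most $3$ has a maximal matching with at most $\frac{4n-m}{6}+\frac12$ edges. For cubic graphs this is the bound $\frac{5}{12}n+\frac12$ conjectured by Baste, F\"urst, Henning, Mohr and Rautenbach. We give a short, self-contained proof of the strongest form of this theorem. It rests on one lemma that lowers the degree of a chosen vertex at a fixed price. The proof also yields a quadratic-time algorithm.
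\end{abstract}

\maketitle

\section{Introduction}

We work with finite simple graphs. A graph is \emph{subcubic} if all its degrees are at most $3$, and \emph{cubic} if they all equal $3$. A \emph{leaf} is a vertex of degree $1$. A matching is \emph{maximal} if the vertices that it leaves uncovered form an independent set. The \emph{edge domination number} $\gamma(G)$ is the least size of a maximal matching of $G$.

Computing $\gamma(G)$ is NP-hard already for subcubic graphs~\cite{YG80}, so it is natural to look for good upper bounds that can be met efficiently. For regular graphs, Baste, F\"urst, Henning, Mohr and Rautenbach proposed the following one.

\begin{conjecture}[\cite{BFHMR}]\label{conj}
If $\Delta\geq3$, then every connected $\Delta$-regular graph $G$ on $n$ vertices satisfies $\gamma(G)\leq\frac{2\Delta-1}{4\Delta}n+\frac12$.
\end{conjecture}

For $\Delta=3$, the bounds $\frac{9}{20}n+O(1)$ and $\frac49n+\frac13$ had been obtained by Duckworth and Wormald~\cite{DW10} and by Zwo\'zniak~\cite{Z06}, respectively. Baste et al.\ verified Conjecture~\ref{conj} for a subclass of the bipartite cubic graphs. The whole cubic case was then settled by Cames van Batenburg.

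\begin{theorem}[\cite{CvB}]\label{thm:simple}
A connected subcubic graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\gamma(G)\leq\frac{4n-m}{6}+\frac12,
\]
and equality holds exactly for $K_{3,3}$. If $G$ is cubic, the right-hand side equals $\frac{5}{12}n+\frac12$. If $G$ is not cubic, the term $\frac12$ can be dropped.
\end{theorem}

Since $\gamma(K_{3,3})=3$, this is immediate from the main theorem of~\cite{CvB}, which reads as follows.

\begin{theorem}[\cite{CvB}]\label{thm:main}
Let $G\not\cong K_{3,3}$ be a connected subcubic graph with $n$ vertices, $m$ edges and $n_1$ leaves. Put $I=1$ if $G$ is cubic and $K=1$ if $G\cong K_2$, both numbers being $0$ otherwise. Then
\[
\gamma(G)\leq\frac{4n-m+2I+K-n_1}{6}.
\]
If $G\not\cong K_2$, then for each leaf there is a maximal matching within this bound that does not use the edge at that leaf.
\end{theorem}

The proof in~\cite{CvB}, the only one that we know of, is a long case analysis. The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. Define the \emph{surplus} of a graph $G$ by
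\[
\sigma(G):=4|V(G)|-|E(G)|-6\gamma(G).
\]
It is additive over components, and $\sigma(K_1)=4$ and $\sigma(K_2)=1$. The non-cubic case takes the following form, which is the one suited to induction.

\begin{theorem}\label{thm:surplus}
Let $G$ be a subcubic graph with no cubic component, and let $L$ be an independent set of vertices of degree at most $1$. Then $\sigma(G)\geq|L|$.
\end{theorem}

The idea is that the degree of a vertex can be lowered at the price of two units of surplus, unless a pair of twins is in the way (Lemma~\ref{lem:key}). Doing this twice turns a vertex of degree $2$ into an isolated vertex, whose four units pay for both steps. Doing it once turns a cubic graph into a non-cubic one, which accounts for the term $2I$.

\medskip
\noindent\textbf{Relation to earlier proofs}

We use no earlier result, but we do use earlier ideas. The expression $4n-m$, the reduction at a leaf, and the plan of leaving a vertex of degree $2$ uncovered are from~\cite{BFHMR}. From~\cite{CvB} we take the correction term for leaves, the device of adding an edge to the reduced graph, the way of choosing that edge so that no cubic component arises (Lemma~8 there), and the use of rounding modulo $6$ at a bridge (Lemma~10 there). The reduction in our Lemma~\ref{lem:twins} is a variant of the last one in Case~2.3.1 of~\cite{CvB}.

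The simplification comes from handling the two neighbours of a vertex of degree $2$ one after the other, by the same lemma. When the two steps interfere, leaves appear, and the term $|L|$ makes up the loss. This removes the reduction to bridgeless graphs, the analysis of adjacent vertices of degree $2$, the cases for $4$-cycles and $5$-cycles through such a vertex, the simultaneous choice of two added edges, and the inspection of graphs with up to nine vertices.

\medskip
\noindent\textbf{The algorithm}

Each of our reductions extends an arbitrary maximal matching of the reduced graph. The choice of reduction depends only on adjacencies, components and a residue modulo $6$, and never on the value of $\gamma$. Each step takes linear time and deletes a vertex, so the matchings in Theorem~\ref{thm:main} can be found in time $O(n^2)$. In a cubic graph an edge meets at most five edges, itself included, so $\gamma\geq\frac{3}{10}n$. We thus also recover the approximation ratio $\frac{25}{18}+O(\frac1n)$ of~\cite{CvB} for connected cubic graphs.

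\section{A technical lemma that lowers the degree of a vertex}

Let $G$ be a subcubic graph. To \emph{eliminate} an edge $vw$ is to delete $v$ and $w$ and then, optionally, to add one edge $ab\notin E(G)$ such that $avwb$ is a path in $G$. We call $ab$ the \emph{shortcut}. It takes the place of $av$ at $a$ and of $wb$ at $b$. So no degree increases, and every other deleted edge lowers the degree of its surviving end.

The \emph{cost} of the elimination is $d(v)+d(w)-3$ without a shortcut, and one less with a shortcut. The cost is always at most $3$. It is at most $2$ if there is a shortcut, or if $v$ or $w$ has degree at most $2$.

\begin{lemma}\label{lem:cost}
If $G'$ arises from $G$ by an elimination of cost $c$, then $\sigma(G)\geq\sigma(G')-c$.
\end{lemma}

\begin{proof}
Take a maximal matching of $G'$. If it contains the shortcut $ab$, replace $ab$ by $av$ and $wb$. Otherwise add $vw$. The uncovered vertices stay the same, so we get a maximal matching of $G$, and $\gamma(G)\leq\gamma(G')+1$. As $G$ has two more vertices and $c+2$ more edges than $G'$, we have $\sigma(G)-\sigma(G')\geq8-(c+2)-6=-c$.
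\end{proof}

We use the following observation without further mention. If a nonempty set of vertices is deleted from a connected subcubic graph, then every remaining component contains a vertex that has lost an edge, and so is not cubic. If an edge is then added, only the component containing that edge can be cubic.

Two distinct vertices $w,w'$ are \emph{twins} if both have degree $3$ and $N(w)\setminus\{w'\}=N(w')\setminus\{w\}$. They may be adjacent. An ordered pair $(u,v)$ of adjacent vertices is \emph{blocked} if $v$ has two neighbours other than $u$ and these are twins.

\begin{lemma}\label{lem:key}
Let $G$ be a connected subcubic graph, and assume that Theorem~\ref{thm:surplus} holds for all graphs with fewer vertices. Let $uvw$ be a path such that $(u,v)$ is not blocked. Then an edge at $v$ other than $uv$ can be eliminated so that the component $G'$ of $u$ in the resulting graph satisfies
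\[
d_{G'}(u)<d_G(u)\qquad\text{and}\qquad\sigma(G)\geq\sigma(G')-2 .
\]
If a shortcut is used, then the eliminated edge is $vw$, and the shortcut joins the third neighbour of $v$ to a neighbour of $w$.
\end{lemma}

\begin{proof}
Each elimination below deletes $uv$ without replacing it, so the degree of $u$ drops. None of them leaves a cubic component, so all remaining components have nonnegative surplus. By Lemma~\ref{lem:cost}, it is then enough that the cost is at most $2$, or that some component not containing $u$ has positive surplus.

If $v$ or $w$ has degree at most $2$, eliminate $vw$ without a shortcut. Otherwise write $N(v)=\{u,w,w'\}$ and $N(w)=\{v,x,x'\}$, and let $C$ be the component of $G-\{v,w\}$ that contains $w'$.

\smallskip
\noindent\textbf{Case 1: $C$ contains one of $u,x,x'$.}
Since $w$ and $w'$ are not twins, one of $x,x'$ is neither equal nor adjacent to $w'$. Let it be $x$, chosen outside $C$ if possible. Then $C$ contains $u$ or $x'$: this is the case assumption if $x\notin C$, and the choice of $x$ gives $x'\in C$ if $x\in C$. Eliminate $vw$ with the shortcut $w'x$, at cost $2$. Both $u$ and $x'$ now have degree at most $2$, so the component containing the shortcut is not cubic.

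\smallskip
\noindent\textbf{Case 2: $C$ contains none of $u,x,x'$.}
The values of $4|V|-|E|$ for $C$ and for $C-w'$ differ by $4-d_C(w')\in\{2,3,4\}$, so they are not both divisible by $6$. Both graphs have nonnegative surplus, so one of them has positive surplus. Eliminate $vw$ if this graph is $C$, and $vw'$ if it is $C-w'$, without a shortcut. In either case that graph is a union of components of the result, and it does not contain $u$.
\end{proof}

\section{Proof of the main theorem}

We first prove Theorem~\ref{thm:surplus}. Suppose that $G$ and $L$ form a counterexample in which $G$ has as few vertices as possible. Write $n=|V(G)|$ and $m=|E(G)|$. By additivity $G$ is connected, and $n\geq3$ because $\sigma(K_1)=4$ and $\sigma(K_2)=1$.

\begin{lemma}\label{lem:leaf}
$G$ has no leaf.
\end{lemma}

\begin{proof}
The leaves of $G$ are independent, so we may take $L$ to be the set of all of them. Suppose that $u\in L$, take a path $uvw$, and let $H=G-\{u,v,w\}$. Adding $vw$ to a minimum maximal matching of $H$ gives a maximal matching $M$ of $G$. At most $d(w)+2$ edges meet $\{u,v,w\}$, so
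\begin{equation}\label{eq:leaf}
4n-m-6|M|\ \geq\ \sigma(H)+4-d(w)\ \geq\ |L\setminus\{u,w\}|+4-d(w)\ \geq\ |L|.
\end{equation}
The last step holds because $d(w)=1$ if $w\in L$, and $d(w)\leq3$ otherwise. Hence $\sigma(G)\geq|L|$, a contradiction.
\end{proof}

Thus $L=\emptyset$ and $\sigma(G)<0$.

\begin{lemma}\label{lem:twins}
If $u$ has degree $2$ and neighbours $v,v'$, then $vv'\notin E(G)$ and $(u,v)$ is not blocked.
\end{lemma}

\begin{proof}
If $vv'\in E(G)$, eliminating this edge without a shortcut isolates $u$, so $\sigma(G)\geq4-3>0$. Hence $vv'\notin E(G)$.

Suppose that $N(v)=\{u,w,w'\}$ with $w,w'$ twins. Neither twin is $v'$, so neither is adjacent to $u$. Write $N(w)=\{v,x,t\}$, where $x$ is adjacent to $w'$, and $t$ is equal or adjacent to $w'$. By swapping $x$ and $t$ if necessary, we may assume that $t\neq v'$. Let $R=\{u,v,w,w',x\}$. Note that $v'\in R$ only if $v'=x$, and $t\in R$ only if $t=w'$.

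Obtain $G'$ from $G-R$ by adding the edge $v't$, provided that $v',t\notin R$ and this edge is not already present. When the edge is added, $v'$ has lost the neighbour $u$, and $t$ has lost both $w$ and $w'$. So $G'$ is subcubic and has no cubic component.

Take a maximal matching of $G'$ and add $w'x$. The resulting matching covers $v'$ or $t$, since either $v't\in E(G')$ or one of these vertices is an end of $w'x$. If the matching contains $v't$, replace that edge by $v'u$ and $wt$. Otherwise add $vw$ if $v'$ is covered, and add $uv$ if it is not. The only uncovered vertex of $R$ is now $v$, $u$ or $w$, respectively, and all its neighbours are covered. Hence $\gamma(G)\leq\gamma(G')+2$, which gives
\[
\sigma(G)\geq\sigma(G')+8-k,\qquad\text{where } k=m-|E(G')|.
\]

The degrees in $R$ sum to at most $14$, and $R$ spans the five edges $uv$, $vw$, $vw'$, $wx$ and $w'x$. So $k\leq9$. If $v'=x$ or $t=w'$, then $R$ spans a sixth edge, $ux$ or $ww'$, and $k\leq8$. If $v't$ was added, then again $k\leq8$. In the remaining case the neighbours of $t$ in $G$ are $w,w',v'$, so $t$ is a leaf of $G'$ and $\sigma(G')\geq1$. In every case $\sigma(G)\geq0$, a contradiction.
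\end{proof}

\noindent\textbf{The final contradiction}

A cycle has $m=n$ and $\gamma\leq n/2$, so $G$ is not a cycle. As $G$ is connected, not cubic and without leaves, it has a vertex $u$ of degree $2$ with neighbours $v_1,v_2$ such that $d(v_2)=3$. By Lemma~\ref{lem:twins}, $v_1v_2\notin E(G)$ and neither $(u,v_1)$ nor $(u,v_2)$ is blocked.

Choose a neighbour $w_1\neq u$ of $v_1$, not adjacent to $v_2$ if possible. Lemma~\ref{lem:key}, applied to the path $uv_1w_1$, gives a connected graph $G_1$ with $\sigma(G)\geq\sigma(G_1)-2$. In $G_1$ the vertex $u$ is a leaf attached to $v_2$, and $v_2$ has degree at least $2$. If $(u,v_2)$ is not blocked in $G_1$, then a second application of Lemma~\ref{lem:key} isolates $u$, and
\[
\sigma(G)\geq\sigma(G_1)-2\geq\sigma(K_1)-4=0,
\]
a contradiction.

So $v_2$ has twin neighbours $y,y'$ in $G_1$. Since $(u,v_2)$ is not blocked in $G$, a shortcut was used and it is incident with one of them; say it is $yz$. We have $z\neq v_2$. Otherwise $v_2$ would be adjacent in $G$ to $w_1$ but not to the third neighbour of $v_1$, contrary to the choice of $w_1$.

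Now start again from $G$, and eliminate first $v_1w_1$ and then $v_2y'$, both without a shortcut. After the first step, $y$ and $z$ are non-adjacent and have degree at most $2$. The second step isolates $u$ and leaves $y$ with degree at most $1$. We apply Theorem~\ref{thm:surplus} to the graph that remains apart from $u$.
\begin{itemize}
\item If $z=y'$, the second step costs at most $2$. Taking $L=\{y\}$ gives $\sigma(G)\geq4+1-3-2=0$.
\item If $z\neq y'$, then $z$ is adjacent to $y'$, because $y$ and $y'$ are twins in $G_1$. So $z$ also ends with degree at most $1$. Taking $L=\{y,z\}$ gives $\sigma(G)\geq4+2-3-3=0$.
\end{itemize}
Both outcomes contradict $\sigma(G)<0$, and Theorem~\ref{thm:surplus} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The required bound is $\sigma(G)\geq n_1-K-2I$. Suppose first that $G$ is not cubic. The bound holds for $K_2$, and otherwise it is Theorem~\ref{thm:surplus} with $L$ the set of all leaves. The computation~\eqref{eq:leaf} uses only Theorem~\ref{thm:surplus} for $H$, so it is valid for any leaf $u$ of a connected subcubic graph on at least three vertices. Its matching $M$ does not use the edge at $u$, which proves the last assertion of the theorem.

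Now let $G$ be cubic. If some pair $(u,v)$ is not blocked, then Lemma~\ref{lem:key} gives a connected non-cubic graph $G'$ with $\sigma(G)\geq\sigma(G')-2\geq-2$. Otherwise the three neighbours of any vertex are pairwise twins. If they are independent, they have the same neighbourhood and $G\cong K_{3,3}$, which is excluded. If two of them are adjacent, then the third is adjacent to both, so $G\cong K_4$ and $\sigma(G)=16-6-12=-2$.
\end{proof}

\end{document}
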